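\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algpseudocode,algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Symmetric Submodular Function Minimization \\ Under Uncrossable Family Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm that minimizes a symmetric submodular function exactly over an arbitrary uncrossable family of sets. The function is given by a value oracle and the family by a feasibility oracle. Uncrossable families are the standard setting for uncrossing arguments in network design. They include hereditary families, odd cuts and all other proper families, and crossing families, which until now were handled by three separate methods.

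The main tool is a random contraction step, in the spirit of Karger's, for symmetric submodular functions that have no underlying graph. For cut functions of graphs we also give a deterministic algorithm that needs only the oracle used by the primal--dual method of Williamson, Goemans, Mihail and Vazirani [1995]. It follows that their linear programming relaxation can be solved in polynomial time for every uncrossable family.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge 2$ elements. A function $f:2^V\to\R$ is \emph{submodular} if
\begin{equation}\label{eq-sub}
f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)\qquad\text{for all }X,Y\subseteq V,
\end{equation}
and \emph{symmetric} if $f(X)=f(V\setminus X)$ for all $X$. A function with both properties also satisfies
\begin{equation}\label{eq-posi}
f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y)\qquad\text{for all }X,Y\subseteq V.
\end{equation}
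Cut functions of graphs and hypergraphs, connectivity functions of matroids, and the mutual information between two complementary groups of random variables are all of this kind. Two sets $X$ and $Y$ \emph{cross} if their four \emph{corners} $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. A set \emph{separates} two elements if it contains exactly one of them. We write $X+v$ for $X\cup\{v\}$.

A basic question is over which families of sets such a function can be minimized efficiently. Queyranne~\cite{Q} settled the case of all nonempty proper subsets. Goemans and Soto~\cite{GS} extended his algorithm to every \emph{hereditary} family, that is, every family closed under taking subsets. Odd cuts and crossing families are tractable too, by other methods. All these families have one thing in common: two crossing members can be replaced by two other members to which \eqref{eq-sub} or \eqref{eq-posi} applies. We show that this property alone is enough.

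Following Williamson, Goemans, Mihail and Vazirani~\cite{WGMV}, a family $\F$ of nonempty proper subsets of $V$ is called \emph{uncrossable} if any two crossing members $X,Y$ satisfy
\begin{equation}\label{eq-uncross}
X\cap Y,\ X\cup Y\in\F\qquad\text{or}\qquad X\setminus Y,\ Y\setminus X\in\F.
\end{equation}

\paragraph{Uncrossable Minimization Problem:} Given a symmetric submodular function $f$ on $V$ and a nonempty uncrossable family $\F$, find a member of $\F$ of minimum $f$-value.\\

A membership oracle for $\F$ cannot suffice, because any single set forms an uncrossable family. We use a \emph{feasibility oracle}. It receives a partition of $V$ and two of its classes, and says whether some member of $\F$ is a union of classes that contains exactly one of the two. Here are the usual examples of uncrossable families, with their oracles.
\begin{itemize}
\item \textbf{Hereditary families:} the nonempty members of a hereditary family $\I$ with $V\notin\I$, such as one given by cardinality, knapsack and matroid constraints. The oracle tests whether one of the two given classes is in $\I$.
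\item \textbf{Proper families:} families closed under complement in which a disjoint union of nonmembers is a nonmember, such as $T$-odd cuts or Steiner forest cuts. The oracle tests whether some class is a member.
\item \textbf{Crossing families:} families for which the first alternative in \eqref{eq-uncross} always holds, such as intersecting families and lattices, with $\emptyset$ and $V$ removed. In the usual representation by preorders, the oracle is a reachability computation.
\item \textbf{Deficient cuts:} the cuts on which a partial solution of a survivable network design problem falls short of its requirement by the largest amount. The oracle is a sequence of maximum flow computations.
\end{itemize}

\begin{thm}\label{thm-main}
Let $f$ be a symmetric submodular function given by a value oracle, and let $\F$ be a nonempty uncrossable family given by a feasibility oracle. For any $0<\varepsilon\le 1/2$, a randomized algorithm running in time $n^{O(1)}\log(1/\varepsilon)$ returns a member of $\F$ that minimizes $f$ over $\F$ with probability at least $1-\varepsilon$. A minimizer can also be found deterministically in time $n^{O(\log n)}$.
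\end{thm}

Time here counts oracle calls and arithmetic operations, and does not depend on the size of the values of $f$. The degree of the polynomial is large and we have not tried to reduce it. On hereditary families the $O(n^3)$ algorithm of~\cite{GS} is much faster.

The earlier methods do not extend to this setting. The method of~\cite{GS} needs all singletons but one to be feasible at every stage. It achieves this by merging the infeasible singletons, which no member of a hereditary family separates. In a general uncrossable family an optimal solution may separate many of them. Methods that guess a few elements of the optimum and then minimize over a lattice do not use symmetry, and without symmetry even a cardinality constraint is intractable~\cite{SF}.

We use random contractions instead. Karger's algorithm~\cite{KS} contracts random edges, and a general symmetric submodular function has none. In Section~\ref{sec-contract} we construct a substitute from a Gomory--Hu tree. Given $t$ elements around which all small cuts are expensive, it pairs $\Omega(t)$ of them with other elements, in such a way that any fixed cheap cut separates no pair with constant probability. In Section~\ref{sec-main} we show that $O(\log n)$ such steps reduce an uncrossable family to a constant number of lattices.

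For cut functions of graphs, neither randomization nor the full feasibility oracle is needed. The primal--dual algorithm of~\cite{WGMV} accesses $\F$ through a \emph{minimal-sets oracle}, which receives a partition of $V$ and lists the inclusionwise minimal members that are unions of classes.

\begin{thm}\label{thm-graph}
Let $\F$ be a nonempty uncrossable family, closed under complement and given by a minimal-sets oracle. For any graph $(V,E)$ with nonnegative rational capacities $x$, a member $X$ minimizing $x(\delta(X))$ can be found in deterministic polynomial time. Consequently, the linear program
\[
\min\{c^{\top}x:\ x(\delta(X))\ge 1\text{ for all }X\in\F,\ x\ge0\}
\]
can be solved in polynomial time.
\end{thm}

The algorithm of~\cite{WGMV} approximates this linear program within a factor of two. We know of no earlier way to solve it exactly with the same oracle. Theorem~\ref{thm-graph} is proved in Section~\ref{sec-ext}. There we also extend Theorem~\ref{thm-main} to wider classes of functions, and show that it fails if crossing members are only required to have one feasible corner.

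\paragraph{Other related work.}
Padberg and Rao~\cite{PR} found minimum odd cuts with a Gomory--Hu tree, and Gabow, Goemans and Williamson~\cite{GGW} did the same for proper families. General submodular functions can be minimized over crossing and triple families~\cite{GLS}, over parity families~\cite{GR}, under congruency constraints with a fixed prime power modulus~\cite{NSZ}, and over complements of hierarchical lattices~\cite{Miz}. None of these classes contains all hereditary families. Fox and Woodruff~\cite{FW} recently showed that the hereditary problem can be solved using only comparisons of function values.

Random contraction has been adapted to hypergraphs~\cite{GKP,CXY} and to congruency-constrained cuts in graphs~\cite{NZ}, always by sampling edges or hyperedges. The fact that the members of an uncrossable family containing only one given minimal member form a lattice is standard in network design; see for example~\cite{Nutov}. For uncrossable families of cycles in planar graphs, Schlomberg, Thiele and Vygen~\cite{STV} work with a feasibility-type oracle in their combinatorial algorithm, and assume a minimum-weight oracle in order to solve the linear program.

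\section{Gomory--Hu trees and random contractions}\label{sec-contract}

This section does not involve a family of constraints. We fix a symmetric submodular function $f$ on $V$, a set $T\subseteq V$ of $t\ge 10$ \emph{terminals}, and a set $N_u\subseteq V\setminus T$ for each terminal $u$. The sets $N_u$ may be empty and may overlap. We call a set $X\subseteq V$ \emph{cheap} if $\emptyset\ne X\cap T\ne T$ and
\begin{equation}\label{eq-cheap}
f(X)<f(Z+u)\qquad\text{for all }u\in T\text{ and all }Z\subseteq N_u.
\end{equation}

\begin{lem}\label{lem-contract}
A randomized polynomial-time algorithm outputs a set $Q\subseteq T$ with $|Q|\ge\lfloor (t-1)/9\rfloor$, and a partner $z_u\in V\setminus(N_u+u)$ for each $u\in Q$, with the following property. For every cheap set $X$, with probability at least $1/6$, none of the pairs $\{u,z_u\}$ is separated by $X$. The algorithm has at most $6n$ possible outputs, and they can be listed in polynomial time.
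\end{lem}

We use three classical facts. First, a submodular function can be minimized in strongly polynomial time over a \emph{lattice}, meaning a family closed under union and intersection, once we know its smallest member, its largest member, and the pairs $(v,w)$ such that every member containing $v$ contains $w$. The unique minimal minimizer can be found as well~\cite[Chapters 45 and 49]{Sch}.

Second, every symmetric submodular function $h$ on a set $T$ has a \emph{Gomory--Hu tree}, computable in strongly polynomial time~\cite{GH,GR,Q}. This is a tree on $T$ such that, for each edge $uv$, either component obtained by deleting $uv$ minimizes $h$ among the sets separating $u$ and $v$.

Third, if $g$ is nondecreasing and submodular on a set $D$ and $g(\emptyset)=0$, then the marginal values of $g$ along any ordering of $D$ form a vector $y\ge0$ with $y(D)=g(D)$ and $y(R)\le g(R)$ for all $R\subseteq D$~\cite{Edm}.

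The function $h(S)=\min\{f(X):X\cap T=S\}$ is symmetric and submodular on $T$, and can be evaluated in polynomial time. Take a Gomory--Hu tree for it. Root the tree at a centroid $r$, so that every \emph{branch} (component of the tree minus $r$) has at most $t/2$ vertices. For a terminal $u\ne r$, let $p(u)$ be its parent and let $S_u$ consist of $u$ and its descendants. Let $W_u$ be the minimal minimizer of $f$ among the sets $X$ with $X\cap T=S_u$. Then
\begin{equation}\label{eq-gh}
f(W_u)\le f(X)\qquad\text{for every }X\subseteq V\text{ separating }u\text{ and }p(u).
\end{equation}
The sets $W_u$ are nested in the same way as the sets $S_u$. Indeed, if $S_u\subseteq S_v$, then \eqref{eq-sub} shows that $W_u\cap W_v$ is also a minimizer for $S_u$, so $W_u\subseteq W_v$. If $S_u\cap S_v=\emptyset$, then \eqref{eq-posi} shows the same for $W_u\setminus W_v$, so $W_u\cap W_v=\emptyset$.

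We now put weights on the possible partners of a terminal $u\ne r$. Let $P_u$ be what remains of $W_u$ after deleting $W_c$ for every child $c$ of $u$. Its only terminal is $u$. Let $D_u$ consist of the children of $u$ and the elements of $P_u\setminus(N_u+u)$. The sets $D_u$ are pairwise disjoint and avoid $r$. For $R\subseteq D_u$, let $\widehat R$ be obtained from $R$ by replacing each child $c\in R$ with $W_c$, and define
\[
g_u(R)=\min\{f(Z):\ u\in Z\subseteq W_u\setminus\widehat R\}-f(W_u).
\]
This function is nondecreasing, and $g_u(\emptyset)=0$ by \eqref{eq-gh}. It is also submodular: if $Z_1$ and $Z_2$ are feasible for $R_1$ and $R_2$, then $Z_1\cap Z_2$ is feasible for $R_1\cup R_2$ and $Z_1\cup Z_2$ is feasible for $R_1\cap R_2$. Let $y_u$ be a vector of marginal values of $g_u$. Since $W_u\setminus\widehat{D_u}\subseteq N_u+u$, condition \eqref{eq-cheap} gives
\begin{equation}\label{eq-mass}
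y_u(D_u)=g_u(D_u)>f(X)-f(W_u)\qquad\text{for every cheap set }X.
\end{equation}

The key point is that a set pays for all the weight it separates, and that these payments add up over different terminals. For a set $X$, let $R_u(X)$ be the set of elements of $D_u$ that $X$ separates from $u$.

\begin{lem}\label{lem-add}
Let $B$ be a union of branches, and let $a\ne r$ be a terminal outside $B$. If $X\subseteq V$ separates $a$ and $p(a)$, then
\[
\sum_{u\in B}y_u(R_u(X))\le f(X)-f(W_a).
\]
\end{lem}

\begin{proof}
We modify the bipartition $\{X,V\setminus X\}$, whose $f$-value is well defined by symmetry. Process the terminals of $B$, children before parents. When $u$ is processed, move all of $W_u$ to the side that contains $u$.

Consider the moment just before $u$ is processed. No element of $P_u$ has moved yet. For each child $c$ of $u$, the whole set $W_c$ lies on the side that contained $c$ at the start. So if $Y$ is the current side of $u$, then $Y\cap W_u$ contains $u$ and is disjoint from $\widehat{R_u(X)}$. By \eqref{eq-sub}, processing $u$ lowers the value by
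\[
f(Y)-f(Y\cup W_u)\ \ge\ f(Y\cap W_u)-f(W_u)\ \ge\ g_u(R_u(X))\ \ge\ y_u(R_u(X)).
\]
The terminals $a$ and $p(a)$ are outside $B$, so they never move. The final bipartition therefore separates them, and its value is at least $f(W_a)$ by \eqref{eq-gh}. Summing over $u\in B$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-contract}]
Divide the branches into two groups with at least $(t-1)/3$ terminals each. If some branch has that many terminals, it can form one group, because the others contain at least $t/2-1\ge(t-1)/3$ terminals. Otherwise, add branches to the first group until it is large enough.

The algorithm picks one of the two groups uniformly at random; let $B$ be its set of terminals. It sorts $B$ by nonincreasing $f(W_u)$ and cuts the sorted list into consecutive parts $B_1,B_2,B_3$, each of size at least $\lfloor |B|/3\rfloor$. It then picks $Q$ uniformly among these three parts.
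\begin{itemize}
\item If $Q=B_1$, it sets $z_u=p(u)$ for all $u\in Q$.
\item Otherwise it picks each $z_u\in D_u$ with probability proportional to $y_u$, and sets $z_u=p(u)$ if $y_u=0$.
\end{itemize}
We will not need independence between the partners. We can therefore generate all of them from one uniform number in $[0,1)$, which is compared with the normalized partial sums of each $y_u$. These sums cut $[0,1)$ into at most $n$ intervals, so there are at most $6n$ outputs.

Fix a cheap set $X$. Since $\emptyset\ne X\cap T\ne T$, it separates some terminal from its parent. Among such terminals choose $a$ with $f(W_a)$ largest, and put $\Delta=f(X)-f(W_a)$. By \eqref{eq-gh}, $\Delta\ge0$. With probability at least $1/2$ we have $a\notin B$, and we condition on such a choice of $B$.

If $X$ separates no $u\in B_1$ from its parent, the algorithm succeeds whenever $Q=B_1$, which has probability $1/3$.

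Otherwise some $u\in B_1$ has $f(W_u)\le f(W_a)$, and hence so does every $u\in B_2\cup B_3$. By \eqref{eq-mass}, all of these satisfy $y_u(D_u)>\Delta$. Let $\varphi_u=y_u(R_u(X))/y_u(D_u)$ be the probability that $X$ separates $u$ from its random partner. Lemma~\ref{lem-add} gives $\varphi(B_2)+\varphi(B_3)\le1$; if $\Delta=0$, all the numerators vanish. By the union bound, the algorithm succeeds with probability at least
\[
\tfrac13\bigl(1-\varphi(B_2)\bigr)+\tfrac13\bigl(1-\varphi(B_3)\bigr)\ge\tfrac13 .\qedhere
\]
\end{proof}

\section{Uncrossable minimization problem}\label{sec-main}

From now on we assume that $\F$ is closed under complement. Adding all complements changes neither the optimal value nor the answers of the feasibility oracle. It also preserves \eqref{eq-uncross}: for a family closed under complement, that condition says that two opposite corners of $X$ and $Y$ are members, and this statement is unaffected when $X$ or $Y$ is complemented. Moreover, \eqref{eq-uncross} now holds for \emph{all} $X,Y\in\F$. The first alternative holds if the two sets are nested, and the second holds if they are disjoint or cover $V$.

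A partition of $V$ defines a \emph{contraction} $(V',f',\F')$. Its elements are the classes, $f'$ is $f$ evaluated on unions of classes, and $\F'$ consists of the members of $\F$ that are unions of classes. A contraction is again an instance of our problem, possibly with an empty family, and it inherits both oracles. We identify each subset of $V'$ with the corresponding subset of $V$.

For nonempty $A,B\subseteq V$, let $\F(A,B)$ be the family of members that contain $A$ and are disjoint from $B$. One oracle call tells whether it is empty. In particular, we can test membership and can construct a member element by element. If $\F(A,B)$ is a lattice, we can minimize $f$ over it, because the description needed in Section~\ref{sec-contract} is obtained by testing the families $\F(A+v,B)$, $\F(A,B+w)$ and $\F(A+v,B+w)$.

Call $\F$ \emph{reduced} if every two elements are separated by some member. We can always reach this situation by contracting pairs that are not separated. The \emph{terminals} of $\F$ and their associated sets are
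\[
T=\{u\in V:\{u\}\in\F\},\qquad N_u=\{w\in V\setminus T:\{u,w\}\in\F\}.
\]
We would like each contraction of a pair $\{u,z_u\}$ from Lemma~\ref{lem-contract} to destroy all members whose only terminal is $u$. The following configuration is the only obstacle to this.

\begin{defn}
A \emph{tail} of $\F$ is a triple $(u,w,v)$ of distinct elements such that $\{u,w\}\in\F$, $\{w\}\notin\F$, and no member separates $w$ from both $u$ and $v$. We call $w$ its \emph{middle} element.
\end{defn}

All tails can be found with $O(n^3)$ oracle calls.

\begin{lem}\label{lem-structure}
Let $\F$ be reduced.
\begin{enumerate}
\item[(a)] Every member contains a terminal, and so does its complement.
\item[(b)] For $\emptyset\ne S\subsetneq T$, the family $\F(S,T\setminus S)$ is a lattice. In particular, $Z+u\in\F$ for all $u\in T$ and $Z\subseteq N_u$.
\item[(c)] If $Y\in\F$, $Y\cap T=\{u\}$ and $Y\not\subseteq N_u+u$, then $Y$ contains the middle element of a tail.
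\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that a minimal member $C$ has two distinct elements, and let $X\in\F$ separate them. By \eqref{eq-uncross}, one of $C\cap X$ and $C\setminus X$ is a member, which contradicts minimality. So all minimal members are singletons.

(b) If $X\cap T=Y\cap T$, then $X\setminus Y$ contains no terminal and is not a member. So the first alternative of \eqref{eq-uncross} holds.

(c) We use the following observation twice. If $C,X\in\F$, $C\cap T=\{u\}$ and $u\in X$, then $C\setminus X$ has no terminal, and hence $C\cap X\in\F$.

Choose $v\in Y\setminus(N_u+u)$. By (b), there is a smallest member $C_v$ that contains $v$ and has $u$ as its only terminal, and $C_v\subseteq Y$. Let $C$ be a minimal member with $\{u\}\subsetneq C\subseteq C_v$. Suppose that $C\setminus\{u\}$ has two distinct elements. Some member $X$ separates them, and after complementing we may assume $u\in X$. Then $C\cap X$ contradicts the choice of $C$. Hence $C=\{u,w\}$ for some $w\in N_u$, and $w\ne v$.

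If some member separates $w$ from both $u$ and $v$, then some member $X$ contains $u$ and $v$ but not $w$, and $C_v\cap X$ contradicts the choice of $C_v$. So $(u,w,v)$ is a tail with $w\in Y$.
\end{proof}

Tails make the family rigid. The next two lemmas show that the members cutting two different tails form two lattices, up to complementation.

\begin{lem}\label{lem-onetail}
Let $(u,w,v)$ be a tail of $\F$, and let $X,Y\in\F(\{u\},\{w\})$. Then $X\cap Y$ and $(X\cup Y)+w$ are members of $\F$.
\end{lem}

\begin{proof}
We have $v\notin X$, since otherwise $X$ would separate $w$ from both $u$ and $v$. Apply \eqref{eq-uncross} to $X$ and $\{u,w\}$. As $\{w\}\notin\F$, we get $X+w\in\F$. Now apply it to $X+w$ and $Y$. The set $(X+w)\setminus Y$ contains $w$ but neither $u$ nor $v$, so it is not a member. Hence the intersection and the union of $X+w$ and $Y$ are members.
\end{proof}

\begin{lem}\label{lem-twotails}
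Let $(u,w,v)$ be a tail of $\F$. Let $\F'$ be a contraction of $\F$, and let $(u',w',v')$ be a tail of $\F'$ such that the class $w'$ does not contain $w$. Among the members of $\F'$ that contain $u$ but not $w$, let $\LL_1$ consist of those that contain $u'$ but not $w'$, and let $\LL_2$ consist of those that contain $w'$ but not $u'$. Then $\LL_1$ and $\LL_2$ are lattices.
\end{lem}

\begin{proof}
Let $X$ and $Y$ belong to the same family $\LL_i$. Their intersection and union are unions of classes and satisfy the required containments, so it suffices to show that both are in $\F$. Lemma~\ref{lem-onetail} for the tail $(u,w,v)$ gives $X\cap Y\in\F$ and $(X\cup Y)+w\in\F$.

If $i=2$, apply Lemma~\ref{lem-onetail} in $\F'$ to the tail $(u',w',v')$ and the complements of $X$ and $Y$. The intersection of the complements is a member, and therefore so is $X\cup Y$.

If $i=1$, the same lemma in $\F'$ gives $X\cup Y\cup w'\in\F$. Removing this set from $(X\cup Y)+w$ leaves $\{w\}$, which is not in $\F$. By \eqref{eq-uncross}, the intersection of the two sets is in $\F$, and this intersection is $X\cup Y$.
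\end{proof}

The algorithm handles tails with a single guess. It contracts the first two elements of each tail it meets, until it guesses that the optimum separates them, and then it \emph{marks} that tail. From then on, Lemma~\ref{lem-twotails} lets it dispose of all tails with a different middle element at no risk. Between these steps it applies Lemma~\ref{lem-contract}. The details are in Algorithm~\ref{algo}, where $T$ and $N_u$ refer to the current contraction and $n$ is the size of the original ground set. Minimizations over empty families are skipped.

\begin{algorithm}[ht]
\caption{FindCandidate $(V,f,\F)$}
\label{algo}
\begin{algorithmic}[1]
\Require{A symmetric submodular function $f$ and a nonempty uncrossable family $\F$.}
\Ensure{A member of $\F$.}
\State{Let $(V',f',\F')=(V,f,\F)$, and let $\C$ consist of one arbitrary member of $\F$.}
\While{$\F'\neq\emptyset$}
  \If{some two elements of $V'$ are separated by no member of $\F'$}
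     \State{Contract them.}\label{line-reduce}
  \ElsIf{no tail has been marked and $\F'$ has a tail $(u,w,v)$}
     \State{With probability $1/n$ mark it and call it $(u_0,w_0,v_0)$; otherwise contract $\{u,w\}$.}\label{line-guess}
  \ElsIf{$\F'$ has a tail $(u,w,v)$ such that the class $w$ does not contain $w_0$}
     \State{Add to $\C$ a best member of $\F'$ that separates $u_0$ from $w_0$ and $u$ from $w$.}\label{line-two}
     \State{Contract $\{u,w\}$.}
  \ElsIf{$|T|\le18$}
     \State{For each $\emptyset\ne S\subsetneq T$, add to $\C$ a best member of $\F'(S,T\setminus S)$. Exit the loop.}\label{line-base}
  \Else
     \State{For each $u\in T$, add to $\C$ a best set of the form $Z+u$ with $Z\subseteq N_u$.}\label{line-local}
     \State{Apply Lemma~\ref{lem-contract} to $f'$, and contract all the pairs $\{u,z_u\}$ with $u\in Q$.}\label{line-random}
  \EndIf
\EndWhile
\State{Return a set of minimum $f$-value in $\C$.}
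\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm-alg}
Algorithm~\ref{algo} runs in polynomial time and returns a member of $\F$. This member is optimal with probability at least $1/(24n^{33})$.
\end{thm}

\begin{proof}
Every iteration marks a tail, exits the loop, or decreases $|V'|$, and a tail is marked at most once. So there are at most $n+1$ iterations. Line~\ref{line-two} amounts to two minimizations over lattices, by Lemma~\ref{lem-twotails} applied to the family in which the tail was marked and its contraction $\F'$. Lines~\ref{line-base} and~\ref{line-local} are minimizations over lattices of members by Lemma~\ref{lem-structure}(b), since $\F'$ is reduced when they are reached. This proves the first assertion.

Next we show that line~\ref{line-random} is executed $O(\log n)$ times, whatever the random choices are. Consider one execution, with family $\F'$ and $t\ge19$ terminals. At this moment all tails of $\F'$, if there are any, have the same middle element $\omega$, namely the class containing $w_0$. Let $t'$ be the number of terminals at the next execution. These new terminals are pairwise disjoint members of $\F'$, and each contains an old terminal by Lemma~\ref{lem-structure}(a).

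Give weight $1/2$ to the old terminals in $Q$ and weight $1$ to the other old terminals. Suppose that a new terminal $Y$ has total weight less than $1$. Then $Y\cap T=\{u\}$ for some $u\in Q$. Since $\{u,z_u\}$ was contracted, $Y$ contains $z_u\notin N_u+u$, and Lemma~\ref{lem-structure}(c) shows that $Y$ contains $\omega$. So there is at most one such $Y$, and its weight is $1/2$. Using $|Q|\ge(t-9)/9$, we get
\[
t'\le t-\frac{|Q|}{2}+\frac12\le\frac{17}{18}\,t+1,\qquad\text{that is,}\qquad t'-18\le\frac{17}{18}\,(t-18).
\]
Hence line~\ref{line-random} is executed at most $m=1+\log_{18/17}n$ times, and $6^{m}\le 6n^{32}$.

Now fix an optimal member $X^*$. Call a state of the algorithm \emph{won} if $\C$ contains an optimal member. Call it \emph{good} if it is won, or if $X^*$ is a union of classes and separates $u_0$ from $w_0$ in case a tail has been marked. The initial state is good, and a won state stays won. Consider an iteration that starts in a good state that is not won.
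\begin{itemize}
\item Line~\ref{line-reduce} keeps the state good.
\item Line~\ref{line-guess} keeps it good with probability $1/n$ if $X^*$ separates $u$ and $w$, by marking the tail. Otherwise it does so with probability $1-1/n$, by contracting.
\item At line~\ref{line-two}, if $X^*$ separates $u$ and $w$, the state becomes won. Otherwise the contraction that follows keeps it good.
\item Line~\ref{line-base} makes the state won, by Lemma~\ref{lem-structure}(a).
\item If line~\ref{line-local} does not make the state won, then $X^*$ satisfies \eqref{eq-cheap}, and it is cheap by Lemma~\ref{lem-structure}(a). By Lemma~\ref{lem-contract}, line~\ref{line-random} then keeps the state good with probability at least $1/6$.
\end{itemize}
In a good state that is not won we have $X^*\in\F'$, so the loop does not stop. An execution that stays good therefore ends in a won state. Along such an execution the factor $1/n$ occurs at most once, the factor $1-1/n$ at most $n$ times, and the factor $1/6$ at most $m$ times. By backward induction on the tree of possible executions, the algorithm stays good with probability at least
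\[
\frac1n\Bigl(1-\frac1n\Bigr)^{n}6^{-m}\ \ge\ \frac{1}{24n^{33}}.\qedhere
\]
\end{proof}

Running Algorithm~\ref{algo} independently $\lceil 24n^{33}\ln(1/\varepsilon)\rceil$ times and keeping the best output gives the first part of Theorem~\ref{thm-main}. For the second part, an execution is determined by the time at which a tail is marked, if any, and by the outputs of Lemma~\ref{lem-contract}. There are thus at most $(n+2)(6n)^m=n^{O(\log n)}$ executions. We can try them all, and at least one returns an optimal member. This completes the proof of Theorem~\ref{thm-main}.

\section{Extensions}\label{sec-ext}

Theorem~\ref{thm-main} holds for the wider classes of functions considered in~\cite{NI,GS}. Suppose first that $f$ is symmetric and only \emph{crossing submodular}, meaning that \eqref{eq-sub} is required just for crossing pairs. Adding a large enough constant to $f$ on all nonempty proper subsets makes it submodular. We do not need to know this constant, because the algorithm uses only the order and the differences of values on such subsets. Each of its minimizations is over sets that contain one fixed element and avoid another, and on those sets $f$ is already submodular.

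Next, suppose that $f$ is not symmetric but satisfies \eqref{eq-sub} and \eqref{eq-posi}, as does the sum of a symmetric submodular function and a nonnegative modular one. Such a function is the restriction of a symmetric crossing submodular function on $V+s$, where $s$ is a new element~\cite{NI,Nar}. We can therefore minimize it over any family of subsets of $V$ that is uncrossable as a family on $V+s$, given a feasibility oracle on that ground set.

We now turn to cut functions of graphs. As in Karger's tree packing algorithm~\cite{Karger}, the idea is to find an edge set that has only a few edges in the optimal cut. An edge set $J$ \emph{covers} $\F$ if it meets $\delta(X)$ for every $X\in\F$. We use the theorem of~\cite{WGMV}: if $E$ covers $\F$, then for any lengths $\ell\ge0$ one can find in polynomial time, with the minimal-sets oracle, a cover $J\subseteq E$ such that $\ell(J)\le2\,\ell^{\top}x'$ for every $x'\geq 0$ with $x'(\delta(X))\ge1$ for all $X\in\F$.

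\begin{proof}[Proof of Theorem~\ref{thm-graph}]
Delete the edges of capacity zero, and let $k$ be the number of remaining edges. If they do not cover $\F$, the oracle finds a member of capacity zero. Otherwise let $X^*$ be an optimal member, of capacity $\lambda>0$.

We pack covers by the method of Garg and K\"onemann~\cite{GK}. Start with $\ell_e=1/x_e$, so that $\ell^{\top}x=k$. In round $i$, find a cover $J_i$ with $\ell(J_i)\le2\,\ell^{\top}x/\lambda$; the theorem of~\cite{WGMV} provides one, since we may take $x'=x/\lambda$. Let $c_i=\min_{e\in J_i}x_e$, and multiply $\ell_e$ by $1+c_i/x_e$ for every $e\in J_i$. This increases $\ell^{\top}x$ by $c_i\,\ell(J_i)$, and hence by a factor of at most $1+2c_i/\lambda$.

Stop after $k\lceil2\log_2k\rceil+1$ rounds. Put $C=\sum_ic_i$ and $L_e=\sum_{i:\,e\in J_i}c_i$. Since $1+s\ge2^s$ for $0\le s\le1$, every edge satisfies
\[
2^{L_e/x_e}\ \le\ \ell_ex_e\ \le\ \ell^{\top}x\ \le\ k\exp(2C/\lambda).
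\]
Each round doubles the length of some edge, so some edge ends with $\ell_ex_e\ge k^2$. Hence $k\le\exp(2C/\lambda)$, and $L_e\le(4/\ln2)\,Cx_e/\lambda<6Cx_e/\lambda$ for all $e$. Summing over $\delta(X^*)$ gives $\sum_ic_i\,|J_i\cap\delta(X^*)|<6C$. So some $J_i$ has at most five edges in $\delta(X^*)$.

Try every $i$, every nonempty $K\subseteq J_i$ with $|K|\le5$, and every orientation of $K$. Let $A$ be the set of initial vertices and $B$ the set of final vertices of the oriented edges. Let $\LL$ be the family of members $X\in\F(A,B)$ such that $\delta(X)$ contains no edge of $J_i\setminus K$. For one of the choices, $X^*\in\LL$.

If $X,Y\in\LL$, then $\delta(X\setminus Y)$ contains no edge of $J_i$, so $X\setminus Y\notin\F$. By \eqref{eq-uncross}, $\LL$ is a lattice. To describe it, contract $A$, $B$ and the edges of $J_i\setminus K$. Since $J_i$ is a cover, every remaining member separates $A$ from $B$, so the remaining members are exactly those of $\LL$ and their complements. By also merging $v$ into $A$, or $w$ into $B$, or both, we learn from the minimal-sets oracle whether some member of $\LL$ contains $v$, avoids $w$, or does both. We can therefore minimize the cut function over $\LL$.

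This solves the separation problem for the linear program, and the ellipsoid method~\cite{GLS} gives the last assertion.
\end{proof}

Finally, we consider weakening the assumption on $\F$. Uncrossability asks for two opposite corners of any two crossing members to be feasible. One feasible corner is not enough.

\begin{prop}
For every even $n\ge4$ there is a family $\F$, closed under complement and with a polynomial-time feasibility oracle, such that any two crossing members have a corner in $\F$, and such that any bounded-error randomized algorithm needs $2^{\Omega(n)}$ value oracle calls to minimize a symmetric submodular function over $\F$.
\end{prop}

\begin{proof}
Fix two elements $a$ and $b$. Let $\F$ consist of the sets $X$ with $a\in X$, $b\notin X$ and $|X|\ge n/2$, together with their complements. The sets of the first kind are closed under union, which gives the corner property.

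Let $f$ be the cut function of the complete graph with unit weights, plus a star centered at $b$ with weights $n$. For $b\notin X$ we have $f(X)=|X|(2n-|X|)$, so the minimizers over $\F$ are its members of size $n/2$. For incomparable sets $X$ and $Y$, inequality \eqref{eq-sub} has slack at least $2|X\setminus Y||Y\setminus X|\ge2$. Lowering $f$ by $1$ on one such minimizer $A$ and on $V\setminus A$ therefore leaves it symmetric and submodular, and makes these two sets the only optima. There are $\binom{n-2}{n/2-1}$ choices for the pair $\{A,V\setminus A\}$, and a query outside the pair reveals nothing else about it.
\end{proof}

The intermediate case, in which any two corners may be the feasible ones, is that of \emph{pliable} families~\cite{BCGI}, and we do not settle it. We also leave open whether Theorem~\ref{thm-main} has a deterministic polynomial-time version, and whether the minimal-sets oracle suffices for all symmetric submodular functions.

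\end{document}
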